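\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Space-filling domain walls in a short-range three-dimensional spin glass:}
Palassini and Young (PY) \cite{PY} asked how the ground state (GS) of the Edwards-Anderson (EA) spin glass responds when periodic boundary conditions (BC) are replaced by antiperiodic ones. In three dimensions (3D) they inferred a domain wall of fractal dimension $d_s<d$. Marinari and Parisi (MP) \cite{MP} favored $d_s=d$, on the basis of two quantities: the probability $P(M,L)$ that a cube of side $M$ is affected in a sample of side $L$, and the mean fraction $P(L)$ of planes that the wall misses. PY \cite{reply} attributed these data to finite-size corrections, but left open a crossover to $d_s=d$ at larger sizes. Here we prove that the MP scenario holds in short-range Ising spin glasses arbitrarily close to the EA model. For every $d\ge3$, a Gaussian perturbation of finite range and arbitrarily small energy per spin gives (i) $d_s=d$, with $P(M,L)\to1$ for large $M$ uniformly in $L$, and (ii) $P(L)\to0$. We do not decide the unperturbed model.

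Later work gave precise numerics in 2D \cite{KW}, approximate calculations up to six dimensions \cite{WMK}, and larger simulations in 3D \cite{Chilin}. Chatterjee \cite{Chat} proved lower bounds for the interfaces created by perturbing the couplings. Replica symmetry breaking has been proved locally as $d\to\infty$ \cite{ALMP}, and White and Fisher \cite{WF} argued heuristically for many states in certain short-range models. We know of no published proof that determines $d_s$ for a finite-range 3D spin glass. Our perturbation is a lattice random energy model of the kind studied in \cite{REM}. We take the coarse graining of contours from \cite{FFS}, its use with nonlinear functions of the disorder from \cite{DZ}, and the idea of conditioning the disorder on a configuration from \cite{ALMP,MMP}.

Let $L=nR$ with $n\ge4$, and divide the sample into cubic {\em blocks} of $N=R^d$ spins. The blocks form a torus $\Lambda$ of side $n$, whose nearest-neighbor pairs we call {\em links}. The Hamiltonian is
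\begin{equation}
{\cal H}(s)=-\sum_{\langle ij\rangle}J_{ij}s_is_j-\epsilon\sqrt N\sum_{{\rm links}\ b}X_b(s).
\end{equation}
The table $X_b$ has one entry for each configuration of the two blocks of $b$, up to reversal of all their spins. All entries and all $J_{ij}$ are independent standard Gaussians. Equivalently, the second term consists of even multispin interactions with independent centered Gaussian couplings. Its variance per spin is $d\epsilon^2$, and the mean of its largest absolute value is at most $2d\epsilon$ per spin.

Extend the disorder periodically. Let $\sigma$ be the periodic GS, and $\sigma'$ the GS that is antiperiodic in direction 1. Each is almost surely unique up to sign. The two problems are related by a change of the disorder on a seam that preserves its law. The wall $W$ is the set of bonds across which $\tau=\sigma\sigma'$ changes sign. Thus $P(M,L)$ is the probability that a given cube contains a bond of $W$, and a ``plane'' is one of the $L$ layers of bonds in direction 1.

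Our results are as follows. Let $d\ge3$, $\epsilon>0$ and $a=\min(\epsilon,1)$. Throughout, $C$ and $c$ are positive constants depending only on $d$. {\em If $R\ge Ca^{-4}$, then}
\begin{equation}
1-P(M,L)\le C\exp(-ca^8R^2M^{d-2})\quad(3R\le M\le L),\qquad \E|W|\ge \frac{L^d}{4N},
\label{main}
\end{equation}
{\em and $P(L)\to0$ as $L\to\infty$. Moreover, the mean fraction of bonds in $W$ tends to $1/2$ when $\epsilon$, $R$ and $n$ all tend to infinity.}

We treat $P(M,L)$ first. Call a block {\em unchanged} if $\tau$ is constant on it. A link {\em agrees} if $\tau$ is constant on the union of its blocks, so that $\sigma$ and $\sigma'$ use the same entry of $X_b$. Otherwise it {\em disagrees}. Let $V$ be the connected cluster of unchanged blocks containing a fixed root, and let $\partial$ be the set of disagreeing links with an end in $V$. It consists of the set $\partial_1$ of all links leaving $V$ and a set $\partial_2$ of links inside $V$. We shall prove that
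\begin{equation}
\Pr(|V|\ge2,\ |\partial|=m)\le C\exp\big(-ca^8Nm^{(d-2)/(d-1)}\big).
\label{cluster}
\end{equation}
The idea is that $\sigma'$ must fit the spins of $\sigma$ in $V$ using entries on $\partial$ that $\sigma$ did not select, so it fits them no better than it would fit arbitrary spins. But an entropy count shows that $\sigma$ is not optimal for $V$ alone, by an amount proportional to $m$. Together these facts would make $\sigma'$ worse than a GS.

The pair $(V,\partial)$ has two geometric properties. Since $\tau$ is antiperiodic, every line of blocks in direction 1 contains a disagreeing link. Hence every such line that meets $V$ contains a link of $\partial$, and $m\ge1$. The first property is
\begin{equation}
|V|\le Cm^{d/(d-1)}.
\label{iso}
\end{equation}
For $|V|\le n^d/2$ this is the edge-isoperimetric inequality \cite{BL}: a set $Y$ filling at most half of a torus, or of a box with comparable sides, has at least $c|Y|^{(d-1)/d}$ boundary links there. For larger $V$, counting lines gives $m\ge n^{d-1}/2$.

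The second property is that, if $x\in V$ is an end of a link of $\partial$ and $1\le r\le{\rm diam}(V)/2$, the shell of blocks at sup-distance $r$ from $x$ contains a link of $\partial$. Indeed, if all links of the shell agreed, $\tau$ would be constant on it. The optimal interior for a given shell is unique, so $\tau$ would be constant inside too, which is false. The shell is connected and meets $V$, so following agreeing links from $V$ leads to a link of $\partial$. In particular ${\rm diam}(V)\le3m$. A {\em shape of size $m$} will mean any deterministic pair $(V,\partial)$ of the above form with these two properties, $|V|\ge2$ and $|\partial|=m$.

To count shapes, halve each coordinate circle repeatedly. This gives nested partitions of $\Lambda$ whose boxes of level $k$ have sides between $2^{k-1}$ and $2^k$. Level 0 consists of single blocks, and the partition is trivial once $2^k\ge n$. Let ${\cal B}_k$ be the set of level-$k$ boxes containing a block of $V$ that touches $\partial$. For $2^k\le m$,
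\begin{equation}
|{\cal B}_k|\le Cm2^{-k},\qquad \#\{\text{possible }{\cal B}_k\}\le\exp(Cm2^{-k}).
\label{cover}
\end{equation}
For the first bound, either $2^k>{\rm diam}(V)/2$ and $V$ meets at most $C$ boxes, or each box of ${\cal B}_k$ has at least $2^k$ links of $\partial$ within distance $2^k$. For the second, start at the largest $k$ with $2^k\le m$, where there are at most $C$ possibilities, and choose each ${\cal B}_k$ among the children of ${\cal B}_{k+1}$. Given ${\cal B}_0$, a shape is determined by marking which adjacent links lie in $\partial_1$ and in $\partial_2$. So there are at most $e^{Cm}$ shapes.

Let $V_k$ be the union of the level-$k$ boxes more than half filled by $V$, so that $V_0=V$. Let $k_*$ be the largest $k$ with $2^{k(d-1)}\le m$, and redefine $V_{k_*+1}=\emptyset$. For $0\le k\le k_*$,
\begin{equation}
|V_k\triangle V_{k+1}|\le C2^km,\qquad \#\{\text{possible }V_k\}\le\exp\big(C(k+1)m2^{-k(d-1)}\big).
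\label{coarse}
\end{equation}
Isoperimetry in each box gives $|V\triangle V_k|\le C2^km$. This proves the first bound for $k<k_*$, and (\ref{iso}) proves it for $k=k_*$. For the second, put $k'=k(d-1)$. Two adjacent boxes of which exactly one lies in $V_k$ contain at least $c2^{k'}$ links of $\partial_1$, so there are at most $j=Cm2^{-k'}$ such pairs. They determine $V_k$ up to complement, and each contains a box of ${\cal B}_k$. Specify ${\cal B}_{k'}$ using (\ref{cover}), and then choose at most $j$ pairs from the at most $Cj2^{dk'}$ available. This gives the stated count.

We next control the fluctuations of the disorder, for all shapes at once. Call blocks and links {\em cells}. A block carries the EA bonds inside it, and a link carries its table and the $R^{d-1}$ EA bonds on its face. For a set $A$ of cells, let $U_A(s)$ be minus the energy that they carry. It is a linear form in the disorder with squared norm at most $K^2|A|$, where $K^2=(d+\epsilon^2)N$. Put $G'=-{\cal H}(\sigma')$ and $D_A=\E[G'\,|\,\text{disorder outside }A]$. Both $Z_A=U_A(\sigma)-\E U_A(\sigma)$ and $Z_A=D_A-G'$ satisfy $Z_\emptyset=0$ and
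\begin{equation}
\Pr(|Z_A-Z_{A'}|>u)\le4\exp\big(-u^2/(8K^2|A\triangle A'|)\big).
\label{incr}
\end{equation}
In the first case, conditioning on $\sigma=\pm s$ restricts the Gaussian disorder to a convex cone. Under this law and all its exponential tilts, a linear form with coefficient vector $v$ has variance at most $|v|^2$ \cite{Bras}. It therefore has Gaussian tails with that variance about its mean. By gauge symmetry the conditional joint law of the $U_A(s)$ does not depend on $s$, and (\ref{incr}) follows. In the second case we use Gaussian concentration \cite{BLM}: an $\ell$-Lipschitz function exceeds its mean by $u$ with probability at most $e^{-u^2/2\ell^2}$. Given the disorder outside $A\cup A'$, the variable $D_A$ has mean $D_{A\cup A'}$ and Lipschitz constant at most $K|A'\setminus A|^{1/2}$. The same holds with $A$ and $A'$ exchanged.

For a shape, let $A^0$ consist of the blocks of $V$ and all links inside $V$. Put $A^-=A^0\setminus\partial$ and $A^+=A^0\cup\partial$. For $t\ge C$, outside an event of probability $C\exp(-ct^2m^{(d-2)/(d-1)})$, every shape of size $m$ obeys
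\begin{equation}
U_{A^-}(\sigma)\le\E U_{A^-}(\sigma)+tKm,\qquad D_{A^+}\le G'+tKm.
\label{fluct}
\end{equation}
To prove this, let $\hat V_k$ consist of the blocks of $V_k$ and the $d$ links pointing forward from each. The sets $A^\pm$ differ from $\hat V_0$ in at most $m$ cells. By (\ref{incr}) and a union bound over shapes, this first step changes $Z$ by at most $tKm/2$, except with probability $Ce^{-ct^2m}$.

Allow the step from $\hat V_k$ to $\hat V_{k+1}$ to change $Z$ by $ctKm\beta_k$, where $\beta_k=2^{-k/4}+2^{-(k_*-k)/4}$. These allowances sum to at most $tKm/2$. By (\ref{coarse}) and (\ref{incr}), step $k$ fails for some shape with probability at most
\[
4\exp\big(C(k+1)m2^{-k(d-1)}-ct^2m2^{-k}\beta_k^2\big).
\]
Since $d\ge3$, we have $(k+1)2^{-k(d-1)}\le C2^{-k}\beta_k^2$, so the second term dominates. Also $m2^{-k}\beta_k^2\ge m^{(d-2)/(d-1)}2^{(k_*-k)/2}$. Summing over $k$ proves (\ref{fluct}).

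The central estimate is a surface gain in which the volume terms cancel exactly. For every shape,
\begin{equation}
\E\max_sU_{A^0}(s)-\E U_{A^-}(\sigma)\ge\Delta m,\qquad \Delta=c_1\epsilon a^3N,
\label{gain}
\end{equation}
with $c_1>0$ depending only on $d$. Give $\sigma$ a random overall sign, write $H$ and $I$ for entropy and mutual information, and define $S$ by $H(\sigma|J)=Sn^d$. For any set $F$ of links,
\begin{equation}
H(\sigma_V|J)\ge S|V|,\qquad I(\sigma;X_F|J)\le S|F|/d.
\label{shearer}
\end{equation}
The first bound follows from Shearer's inequality \cite{Shearer}: if a family of sets covers each index $k$ times, the sum of their entropies is at least $k$ times the total entropy. Apply it to the translates of $V$. For the second, order the links. The tables are independent, so conditioning on more of them can only increase the information in a given one. The chain rule then gives $I(\sigma;X_F|J)\le\sum_{b\in F}I(\sigma;X_b|J,X_{<b})$. The sum over all links is at most $Sn^d$. Now average over the images of $F$ under the symmetries of $\Lambda$, which act transitively on links.

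The information in (\ref{shearer}) is the mean relative entropy of the law of $X_F$ given $(\sigma,J)$, with respect to the standard Gaussian law. We use two elementary facts about this relative entropy. For a random vector $\xi$ and a fixed vector $v$, it is at least $v\cdot\E\xi-|v|^2/2$, and it increases by $v\cdot\E\xi+|v|^2/2$ when $\xi$ is shifted by $v$. Put $\kappa=\E X_b(\sigma)$, which is the same for all links. Then
\begin{equation}
\kappa^2/2\le S/d,\qquad \kappa\ge ca\sqrt N.
\label{kappa}
\end{equation}
The first bound is the first fact with $F=\{b\}$. For the second, start from the GS of the unperturbed model and select at least $n^d/(2d+1)$ pairwise nonadjacent blocks. In each, reset $k=\lfloor ca^2N\rfloor$ fixed spins so as to maximize $X_b$ on one adjacent link. The maximum is over $2^k$ independent entries, and the other links contribute zero on average. The mean gain per selected block is thus at least $c'\epsilon\sqrt{Nk}-4dk$, with $c'$ an absolute constant, which is at least $ca\epsilon N$. The total mean gain over the unperturbed GS cannot exceed $dn^d\epsilon\sqrt N\kappa$, and (\ref{kappa}) follows.

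Now let $F$ be the set of links inside $V$, so that $|V|-|F|/d=|\partial_1|/2d$. Put $u=\E\max U_{A^0}-\E U_{A^0}(\sigma)\ge0$, and suppose that $\partial_1\ne\emptyset$. For each block of $V$ touching $\partial_1$ choose an adjacent link in $F$, and call the set of these links $T$. Then $|T|\le|\partial_1|$. Obtain $\tilde X$ from $X_F$ by adding $\lambda=\kappa/10$ to the entry used by $\sigma$ on each link of $T$. By the second fact,
\[
I(\sigma;\tilde X|J)\le S|F|/d+|\partial_1|(\lambda\kappa+\lambda^2/2).
\]
Let $\hat\sigma$ maximize $U_{A^0}$ computed with $\tilde X$, and let $Q$ count the links of $T$ on which $\hat\sigma$ and $\sigma$ use different entries. Comparing their energies gives $\lambda\epsilon\sqrt N\,\E Q\le u$.

Given $(J,\tilde X)$, we can describe $\sigma_V$ with $2|\partial_1|+2NQ$ bits. We name those $Q$ links, give the entry of $\sigma$ on each, and give one sign for each block of $V$ touching $\partial_1$. This recovers $X_F$ and the spins of those blocks. The other spins of $V$ are then found by optimization. Since $H(\sigma_V|J)\le I(\sigma;\tilde X|J)+H(\sigma_V|J,\tilde X)$, we obtain
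\[
\frac{S|\partial_1|}{2d}\le|\partial_1|\Big(\lambda\kappa+\frac{\lambda^2}2+2\Big)+\frac{2\sqrt N\,u}{\lambda\epsilon}.
\]
By (\ref{kappa}), $S/2d\ge\kappa^2/4$, and $\kappa^2\ge100$ when $R\ge Ca^{-4}$. Hence $u\ge\epsilon\kappa^3|\partial_1|/(160\sqrt N)\ge\Delta|\partial_1|$. Each link of $\partial_2$ contributes at least $\epsilon\sqrt N\kappa-R^{d-1}\ge\Delta$ to $\E U_{A^0}(\sigma)-\E U_{A^-}(\sigma)$. This proves (\ref{gain}).

It remains to compare $\sigma'$ with a trial state. Fix a shape, and let $O$ be the set of cells outside $A^+$. For prescribed spins on $V$, let $h$ be the maximum of
\begin{equation}
U_O(s)+\epsilon\sqrt N\sum_{b\in\partial}X_b(s)
\label{h}
\end{equation}
over antiperiodic configurations with those spins. Let $\bar h$ be its mean given the disorder in $O$. This mean does not depend on the prescribed spins. Indeed, each link of $\partial_1$ supplies independent Gaussians indexed by the state of its outer block, and each link of $\partial_2$ adds a centered Gaussian. For the trial state, first maximize $U_{A^0}$ on $V$, and then maximize (\ref{h}), without the terms in $\partial_2$, on the other blocks. The EA bonds on $\partial_1$ contribute zero on average, so
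\begin{equation}
D_{A^+}\ge\E\max U_{A^0}+\bar h.
\label{trial}
\end{equation}

Suppose instead that the shape is realized and that $\sigma=\pm s$. Since $V$ is connected, $s$ and the shape determine $\sigma'$ on $V$ up to a sign. On $\partial$, the state $\sigma'$ uses only entries that $s$ does not use. Let $h_s$ be the maximum of (\ref{h}) under these two restrictions. With all other disorder fixed, $h_s$ is increasing in those unused entries, whereas the event $\{\sigma=\pm s\}$ is decreasing. By the Harris inequality, an increasing and a decreasing event of independent variables are negatively correlated \cite{BLM}. Also $h_s\le h$, and $h$ has Lipschitz constant $\epsilon\sqrt{Nm}$ in the tables on $\partial$. Hence
\[
\Pr(\sigma=\pm s,\ h_s>\bar h+\Delta m/5)\le\Pr(\sigma=\pm s)\exp\big(-\Delta^2m/(50\epsilon^2N)\big),
\]
and we sum this over $s$. The sum of $|J_{ij}|$ over the faces of $\partial$ exceeds $\Delta m/5$ with probability at most $2^{mR^{d-1}}\exp(-\Delta^2m/(50R^{d-1}))$. For $R\ge Ca^{-4}$, both error probabilities are at most $e^{-ca^8Nm}$, even after summing over the $e^{Cm}$ shapes. Finally $U_{A^-}(\sigma')=U_{A^-}(\sigma)$. Outside these exceptional events, a realized shape of size $m$ therefore has
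\begin{equation}
G'\le U_{A^-}(\sigma)+\bar h+2\Delta m/5.
\label{fresh}
\end{equation}

Take $t=\Delta/5K$, so that $t^2\ge ca^8N$, which is large. Combining (\ref{fresh}), (\ref{fluct}), (\ref{gain}) and (\ref{trial}) gives
\[
G'\le\E U_{A^-}(\sigma)+\bar h+\tfrac35\Delta m\le D_{A^+}-\tfrac25\Delta m\le G'-\tfrac15\Delta m,
\]
which is impossible. This proves (\ref{cluster}). Summing over $m$ with the help of (\ref{iso}),
\begin{equation}
\Pr(|V|\ge k)\le C\exp(-ca^8Nk^{(d-2)/d})\qquad(k\ge2).
\label{tail}
\end{equation}
A cube of side $M\ge3R$ that avoids $W$ contains a cube of unchanged blocks with at least $M/2R$ blocks on a side. This gives the first part of (\ref{main}). By (\ref{tail}), two given adjacent blocks are both unchanged with probability at most $1/2$. Each block thus contains a bond of $W$ with probability at least $1/4$, which gives the second part.

We turn to $P(L)$, keeping $\epsilon$ and $R$ fixed. Up to block translations there are only $R$ planes, so it suffices to treat one. Consider the layer of $n^{d-1}$ blocks containing the lower ends of its bonds. For each such block $x$ choose one bond $e_x$ of the plane with its lower end in $x$. Let ${\cal E}$ be the event that no $e_x$ is in $W$, and let $f$ be the fraction of changed blocks in the layer. By (\ref{tail}), a row of $\ell$ blocks is entirely unchanged with probability at most $p_\ell$, where $p_\ell\to0$ as $\ell\to\infty$, uniformly in $n$. If $f<1/2\ell$, at least half of the translates of such a row within the layer are unchanged. Hence $\Pr(f<1/2\ell)\le2p_\ell$, and
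\begin{equation}
\Pr({\cal E})\le2p_\ell+2\ell\,\E[f;{\cal E}].
\label{plane}
\end{equation}

To bound the last term, choose $x$ uniformly in the layer. Choose $\pi$ uniformly among the permutations of the states of block $x$ that commute with spin reversal. Let $Y_b(s)$ be minus the EA energy of the face of $b$, including a share $1/2d$ of the EA energy inside each of its blocks. On the links at $x$, replace the tables by
\[
X_b^*(\pi s)=X_b(s)+[Y_b(s)-Y_b(\pi s)]/(\epsilon\sqrt N).
\]
Then ${\cal H}^*(\pi s)={\cal H}(s)$ for both BC, so the new ground states are $\pi\sigma$ and $\pi\sigma'$. If $x$ is a changed block, the new $\tau$ is uniform among the nonconstant patterns on it. The bond $e_x$ is then in the new wall with probability at least $1/2$, and no other chosen bond is affected. The probability of ${\cal E}$ after this operation is therefore at most
\[
\Pr({\cal E})-\tfrac12\E[f;{\cal E}]+n^{1-d}.
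\]

On the other hand, given $x$, $\pi$ and $J$, the new tables are standard Gaussians with shifted means. After averaging over $\pi$, the new disorder has a density $\rho_x$ relative to the old, which depends only on the disorder near $x$. The $\rho_x$ have mean one, finite-range dependence, and a common law that does not depend on $n$. Their average over the layer tends to 1 in mean, so the operation changes probabilities by $o(1)$ as $n\to\infty$. Hence $\E[f;{\cal E}]\to0$. Letting $n$ and then $\ell$ tend to infinity in (\ref{plane}) proves that $P(L)\to0$.

For the density of the wall, let $\epsilon,R,n\to\infty$. Choose the block states in lexicographic order, each maximizing the sum of its $d$ backward tables, and omit the links that wrap around the torus. Apart from a fraction at most $d/n$ of the blocks, each choice is a maximum of $2^N$ independent Gaussians of variance $d$. The EA bonds contribute on average at most $d$ per spin to $-{\cal H}(\sigma)$. Comparison with this trial state gives $d\kappa^2\ge(2-o(1))N\ln2$.

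Apply the first fact about relative entropy to the law of the tables given $(\sigma,\sigma')$. Take $v$ to be $\kappa$ times the sum of the indicator vectors of the entries used by the two states. A link agrees with probability $p=o(1)$ by (\ref{tail}), and we obtain
\[
H(\sigma,\sigma')\ge dn^d\kappa^2(1-p)\ge(2-o(1))L^d\ln2.
\]
Thus $H(\tau)\ge(1-o(1))L^d\ln2$. Let $w$ be the mean fraction of the bonds in one direction that lie in $W$. These bonds and one sign per line determine $\tau$, so
\[
H(\tau)\le-L^d[w\ln w+(1-w)\ln(1-w)]+L^{d-1}\ln2.
\]
This forces $w\to1/2$, and completes the proof.

Interactions of high order can be avoided by adding spins. Replace a term $g\,s_1\cdots s_{2r+2}$, $r\ge2$, by a chain of $r$ four-spin terms in which consecutive terms share a new spin. Give them independent symmetric couplings $g_i$ with $\Pr(|g_i|>u)=\Pr(|g|>u)^{1/r}$. Optimizing over the new spins leaves a constant and the coupling ${\rm sign}(\prod g_i)\min|g_i|$, which has the law of $g$. All our results therefore hold for the original spins of a periodic 3D model with only two- and four-spin interactions.

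The perturbation is weak in energy per spin, but the range we need grows as $\epsilon^{-4}$. We have also not shown that $W$ is connected, which the definitions of $P(M,L)$ and $P(L)$ do not require. What follows for the 3D EA model is that $d_s<d$, if true, is unstable under such perturbations, and cannot be deduced from finite range, gauge symmetry and the dimension alone.

\end{document}
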